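\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newcommand{\V}{\mathcal V}
\newcommand{\W}{\mathcal W}
\newcommand{\A}{\mathbf A}
\newcommand{\B}{\mathbf B}
\newcommand{\Cg}{\operatorname{Cg}}
\newcommand{\si}{_{\mathrm{SI}}}
\newcommand{\fsi}{_{\mathrm{FSI}}}

\begin{document}

\title{J\'onsson's finite basis problem for varieties with a semilattice term}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that a variety of finite signature with a semilattice term is finitely based if its subdirectly irreducible and finitely subdirectly irreducible members coincide and form a finitely axiomatizable class. Unlike the theorems of Willard \cite{W00} and of Baker, McNulty and Wang \cite{BMW}, this needs neither local finiteness nor an assumed bound on depth, and it settles a case of J\'onsson's problem for congruence meet-semidistributive varieties.
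\end{abstract}

\section{Introduction}

A variety $\V$ is determined by the class $\V\si$ of its subdirectly irreducible members, and also by the larger class $\V\fsi$ of its finitely subdirectly irreducible members. Many finite basis theorems turn a finite description of one of these classes into a finite set of identities for $\V$. The first was Baker's theorem \cite{B77}: a congruence distributive variety of finite signature with a finite residual bound is finitely based. J\'onsson \cite{J79} showed that the residual bound can be replaced by the finite axiomatizability of $\V\fsi$. The question of how far the implication from finitely axiomatizable irreducibles to a finite basis extends is known as J\'onsson's problem.

The natural next class consists of the congruence meet-semidistributive varieties. It contains all varieties with a semilattice term, among them those built by McKenzie \cite{M96}. Willard \cite{W00,W01} extended Baker's theorem to this class. Baker, McNulty and Wang \cite{BMW} obtained a partial extension of J\'onsson's theorem, which was reproved by McNulty and Willard \cite{MW}; see Mar\'oti and McKenzie \cite{MM} for related results on quasivarieties. That extension makes two additional assumptions. The variety must be locally finite, and it must have finite critical depth, which means that one number bounds the depth of every critical pair of every subdirectly irreducible member.

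A second approach, due to Baker and Wang \cite{BW}, applies to varieties with definable principal subcongruences. Moore \cite{Mo} showed that this property can fail in a variety that has a semilattice term and a finite residual bound.

The difficulty in the meet-semidistributive case is that two congruences may intersect in a quotient of an algebra while being disjoint in the algebra itself. A short witness to an intersection in an irreducible quotient therefore need not lift. In a locally finite variety one can get around this by working below an atom of a finite congruence lattice. We use instead a set of pairs that is chosen in a well-behaved reduct, and we add it to the language as a predicate. The ultraproduct argument that J\'onsson's hypothesis calls for can then be applied to the expanded structures.

In this paper we remove both additional assumptions for varieties with a semilattice term in which $\V\si=\V\fsi$. We also weaken the depth assumption for locally finite varieties with a semilattice term. We do not settle J\'onsson's problem for all congruence meet-semidistributive varieties. Even with a semilattice term, we do not know whether the finite axiomatizability of $\V\fsi$ is sufficient on its own.

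\section{Preliminaries}

\subsection{Congruences and depth}

All signatures are finite. We refer to \cite{BS} for universal algebra and to \cite{CK} for ultraproducts. From model theory we use the compactness theorem, \L o\'s's theorem, and the fact that in a countable language an ultrapower by a nonprincipal ultrafilter on $\omega$ is $\aleph_1$-saturated. A class is \emph{finitely axiomatizable} if it is the class of models of one first-order sentence.

The letters $q,r,s$ denote ordered pairs of elements of an algebra $\A$. A pair is \emph{proper} if its two components differ. We write $\Cg(q)$ for the congruence generated by $q$, and $0$ for the equality relation. A nontrivial algebra is \emph{finitely subdirectly irreducible} if any two nonzero congruences have nonzero intersection. It is \emph{subdirectly irreducible} if some proper pair lies in every nonzero congruence. Such a pair is called \emph{critical}.

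A \emph{basic translation} is a map $x\mapsto g(c_1,\dots,x,\dots,c_n)$, where $g$ is a basic operation and the $c_i$ are constants. For $q=(a,b)$, let $q^{[k]}$ be the set of pairs $(p(a),p(b))$, where $p$ is a composition of at most $k$ basic translations. The members of $\bigcup_k q^{[k]}$ are the \emph{descendants} of $q$. By Mal'cev's lemma, $\Cg(q)$ is the equivalence relation that they generate.

For $r=(c,d)$, let $\pi_k(q,r)$ state that $c$ and $d$ are joined by a chain of at most $k$ links, each of which belongs to $q^{[k]}$ or is the reverse of a member of $q^{[k]}$. This is an existential first-order formula. We have $r\in\Cg(q)$ if and only if $\pi_k(q,r)$ holds for some $k$. Moreover, $\pi_k$ implies $\pi_{k+1}$, and for $k\geq2$,
\begin{equation}\label{eq:comp}
\pi_k(q,s)\ \text{ and }\ \pi_k(s,r)\quad\text{imply}\quad\pi_{k^2}(q,r).
\end{equation}

\begin{definition}
A critical pair $r$ has \emph{finite depth} if there is a $k$ such that, for every proper pair $q$, the equivalence relation generated by $q^{[k]}$ contains $r$.
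\end{definition}

The following observation is standard.

\begin{lemma}\label{l:elem}
If $\V\si$ is an elementary class, then each of its members has a critical pair of finite depth.
\end{lemma}

\begin{proof}
Let $\A\in\V\si$, and let $\A^*$ be an $\aleph_1$-saturated ultrapower of $\A$. Then $\A^*\in\V\si$, so it has a critical pair $r$. Suppose that for every $k$ some proper $q$ satisfies $\neg\pi_k(q,r)$. By saturation one proper $q$ does so for all $k$, which is impossible because $r\in\Cg(q)$. Hence, for some $k$, the algebra $\A^*$ satisfies the sentence ``there is a proper $r$ such that $\pi_k(q,r)$ holds for all proper $q$''. So does $\A$.
\end{proof}

\subsection{Admissible reducts}

A variety is \emph{congruence meet-semidistributive} if, in the congruence lattice of each member, $\alpha\cap\beta=\gamma\cap\beta$ implies $\alpha\cap\beta=(\alpha\vee\gamma)\cap\beta$. In that case the congruences $\alpha$ with $\alpha\cap\beta=0$ are closed under finite joins and directed unions. There is therefore a largest one, which we denote by $\beta^\perp$.

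A variety has \emph{definable disjointness of principal congruences} (DDPC) if a single first-order formula expresses $\Cg(q)\cap\Cg(q')\neq0$ in all of its members. By compactness this is equivalent to the existence of a number $k\geq 2$ such that, in every member,
\begin{equation}\label{eq:ddpc}
\Cg(q)\cap\Cg(q')\neq0\quad\Longrightarrow\quad \pi_k(q,r)\text{ and }\pi_k(q',r)\text{ for some proper }r.
\end{equation}

\begin{definition}
A variety $\W$ is \emph{admissible} if it is finitely based, is congruence meet-semidistributive, and has DDPC. A variety $\V$ has an \emph{admissible reduct} if there are an admissible $\W$ and terms of $\V$, one for each operation symbol of $\W$, that turn every $\A\in\V$ into an algebra $\A^\circ\in\W$.
\end{definition}

The main example is the variety of semilattices. It is congruence meet-semidistributive by Papert \cite{P64}, and we check DDPC below. Further examples, which are not needed in the proofs, are the varieties covered by the theorems of J\'onsson \cite{J79} and Willard \cite{W00}.

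A \emph{filter} of a meet-semilattice is a nonempty subset that is closed upwards and under meets. It \emph{splits} a pair if it contains exactly one of its components. We call a filter $F$ \emph{$f$-maximal} if $f\notin F$ and for every $z\notin F$ there is $u\in F$ with $u\wedge z\leq f$. If $e\not\leq f$, then Zorn's lemma gives a filter that is maximal among those containing $e$ and omitting $f$, and this filter is $f$-maximal.

\begin{lemma}\label{l:filter}
Let $F$ be an $f$-maximal filter of a semilattice, and suppose that $F$ splits $q$. Then there is $u_q\in F$ such that $\pi_2(q,(u,u\wedge f))$ holds for all $u\in F$ with $u\leq u_q$.
\end{lemma}

\begin{proof}
Let $a\in F$ and $b\notin F$ be the components of $q$. Choose $u_q\in F$ with $u_q\leq a$ and $u_q\wedge b\leq f$. For $u\leq u_q$ put $v=u\wedge f$. Then
\[
u=u\wedge a,\qquad u\wedge b=v\wedge b,\qquad v\wedge a=v,
\]
which gives a chain of two links from $u$ to $v$.
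\end{proof}

It follows that semilattices satisfy (\ref{eq:ddpc}) with $k=2$. Indeed, let $(e,f)\in\Cg(q)\cap\Cg(q')$ be proper, where we may assume $e\not\leq f$. Let $F$ be an $f$-maximal filter containing $e$. The partition into $F$ and its complement is a congruence that omits $(e,f)$, so $F$ splits both $q$ and $q'$. Now take $r=(u,u\wedge f)$ with $u=u_q\wedge u_{q'}$.

\section{Main Theorem}

A \emph{semilattice term} of $\V$ is a binary term that is idempotent, commutative and associative throughout $\V$. It orders each member of $\V$ as a meet-semilattice.

\begin{theorem}\label{t:main}
Let $\V$ be a variety of finite signature in which every subdirectly irreducible member has a critical pair of finite depth. Suppose that one of the following holds.
\begin{enumerate}
\item[(a)] $\V$ has an admissible reduct, and $\V\fsi=\V\si$.
\item[(b)] $\V$ has a semilattice term whose order satisfies the descending chain condition in every member of $\V\fsi$.
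\item[(c)] $\V$ has a semilattice term whose order satisfies the descending chain condition in every finitely generated member of $\V$.
\end{enumerate}
Then $\V$ has DDPC, and $\V$ is finitely based if and only if $\V\fsi$ is finitely axiomatizable.
\end{theorem}

The depth hypothesis concerns only one critical pair in each algebra, and no uniform bound is assumed. By Lemma~\ref{l:elem} it holds whenever $\V\si$ is elementary. This gives two corollaries in which depth is not mentioned.

\begin{corollary}\label{c:one}
Let $\V$ be a variety of finite signature with a semilattice term, or more generally with an admissible reduct. If $\V\si=\V\fsi$ and this class is finitely axiomatizable, then $\V$ is finitely based.
\end{corollary}

\begin{corollary}
Let $\V$ be a variety of finite signature with a semilattice term, such that $\V\si$ is elementary and $\V\fsi$ is finitely axiomatizable. If $\V$ is locally finite, or if the semilattice order has finite height in each member of $\V\fsi$, then $\V$ is finitely based.
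\end{corollary}

Corollary~\ref{c:one} applies in particular when $\V\si$ is finitely axiomatizable and closed under nontrivial subalgebras, since every member of $\V\fsi$ embeds into an ultraproduct of members of $\V\si$.

Section~\ref{s:prime} develops the sets of pairs on which the argument rests, and Section~\ref{s:proof} deduces the theorem.

\section{The structure of prime sets}\label{s:prime}

Fix $\V$, an admissible variety $\W$, and terms defining the reducts $\A^\circ$. In cases (b) and (c), $\W$ is the variety of semilattices. Fix $k\geq2$ satisfying (\ref{eq:ddpc}) for $\W$, and put $m=k^2$. We write $\Cg^\circ$ and $\pi^\circ_j$ for the notions computed in $\A^\circ$. Note that $\Cg^\circ(q)\subseteq\Cg(q)$.

In this section $\A$ is an algebra in the signature of $\V$ with $\A^\circ\in\W$. It is not required to belong to $\V$.

\begin{definition}
A nonempty set $P\subseteq A^2$ is \emph{prime} if
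\begin{enumerate}
\item[(P1)] $A^2\setminus P$ is an equivalence relation, and
\item[(P2)] for all $q,q'\in P$ there is $r\in P$ with $\pi^\circ_m(q,r)$ and $\pi^\circ_m(q',r)$.
\end{enumerate}
\end{definition}

Both conditions are first-order in the structure $(\A,P)$. By (P1), all pairs in $P$ are proper. We construct prime sets by meeting countably many requirements in turn, as in the Rasiowa--Sikorski lemma \cite{RS}.

\begin{lemma}\label{l:exist}
If $\A$ is countable, then every proper pair belongs to a prime set.
\end{lemma}

\begin{proof}
List the elements of $A^2\times A^2$ as $(q_i,q_i')$, $i<\omega$, with repetitions allowed. Let $r_0$ be the given pair. We define proper pairs $r_i$ with $r_{i+1}\in\Cg^\circ(r_i)$. Given $r_i$, put
\[
\gamma_i=\Cg^\circ(r_i)\cap\Cg^\circ(q_i)\cap\Cg^\circ(q_i').
\]
If $\gamma_i=0$, set $r_{i+1}=r_i$. Otherwise choose a proper $s\in\gamma_i$. By (\ref{eq:ddpc}) there is a proper $s'$ with $\pi^\circ_k(s,s')$ and $\pi^\circ_k(q_i,s')$. Since $s'\in\gamma_i$, a second application gives a proper $r_{i+1}$ with $\pi^\circ_k(s',r_{i+1})$ and $\pi^\circ_k(q_i',r_{i+1})$. Then $r_{i+1}\in\gamma_i$, and by (\ref{eq:comp}),
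\begin{equation}\label{eq:step}
\pi^\circ_m(q_i,r_{i+1})\quad\text{and}\quad\pi^\circ_m(q_i',r_{i+1}).
\end{equation}

Let $P$ be the set of all $q$ such that $r_i\in\Cg^\circ(q)$ for some $i$. It contains every $r_i$. If $q\in P$, then $\Cg^\circ(q)$ contains $r_j$ for all large $j$.

To prove (P1), we show that
\[
A^2\setminus P=\bigcup_{i<\omega}\Cg^\circ(r_i)^\perp ,
\]
which is an ascending union of congruences of $\A^\circ$. If $q\in P$, then for each $i$ the intersection $\Cg^\circ(q)\cap\Cg^\circ(r_i)$ contains $r_j$ for large $j$. So $q$ is not in the union. If $q\notin P$, take $i$ with $q_i=q_i'=q$. Then $\gamma_i=0$, since otherwise $r_{i+1}\in\Cg^\circ(q)$. Hence $q\in\Cg^\circ(r_i)^\perp$.

To prove (P2), let $q,q'\in P$ and take $i$ with $(q_i,q_i')=(q,q')$. The congruence $\gamma_i$ contains $r_j$ for large $j$, so it is nonzero. Thus (\ref{eq:step}) holds, and we may take $r=r_{i+1}$.
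\end{proof}

For a prime set $P$, let $d_P(q)$ be the least $j$ such that $q^{[j]}$ meets $P$, and let $d_P(q)=\infty$ if there is no such $j$. Put
\[
\theta_P=\{q\in A^2 : d_P(q)=\infty\}.
\]
By (P1) this is an equivalence relation, and it is closed under basic translations. It is therefore the largest congruence of $\A$ that is disjoint from $P$. In the terminology of \cite{CDFJ}, it is the syntactic congruence of $A^2\setminus P$. In particular,
\begin{equation}\label{eq:finite}
d_P(q)<\infty\quad\Longleftrightarrow\quad\Cg(q)\text{ meets }P.
\end{equation}

\begin{lemma}\label{l:fsi}
If $P$ is prime, then $\A/\theta_P$ is finitely subdirectly irreducible.
\end{lemma}

\begin{proof}
The quotient is nontrivial because $P\neq\emptyset$. Let $\alpha$ and $\beta$ be congruences that properly contain $\theta_P$. Then there are $q\in\alpha\cap P$ and $q'\in\beta\cap P$. The pair $r$ given by (P2) lies in $\alpha\cap\beta\cap P$, so $\alpha\cap\beta\neq\theta_P$.
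\end{proof}

For semilattice reducts there are prime sets of a more special kind. The use of filters to locate subdirectly irreducible quotients is classical \cite{P64,M96}.

\begin{lemma}\label{l:PF}
Let $\A^\circ$ be a semilattice, let $F$ be an $f$-maximal filter, and let $P_F$ be the set of pairs split by $F$. Then $P_F$ is prime. If the image of $F$ in $\A/\theta_{P_F}$ has a least element, then this quotient is subdirectly irreducible.
\end{lemma}

\begin{proof}
Condition (P1) is clear. Every pair $(u,u\wedge f)$ with $u\in F$ belongs to $P_F$, so $P_F$ is nonempty and (P2) follows from Lemma~\ref{l:filter}.

Write $\theta=\theta_{P_F}$, and let $w\in F$ represent the least element of the image of $F$. A congruence $\alpha$ that properly contains $\theta$ contains some $q\in P_F$. By Lemma~\ref{l:filter} it contains $(u,u\wedge f)$, where $u=u_q\wedge w$. Since $u\in F$ and $u\leq w$, we have $(u,w)\in\theta$. Hence $\alpha$ contains $(w,w\wedge f)$. This pair is not in $\theta$ and does not depend on $\alpha$.
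\end{proof}

The next lemma is where the depth hypothesis is used. A chain in the quotient lifts to $\A$ only up to links in $\theta_P$, but such links never lie in $P$.

\begin{lemma}\label{l:bounded}
Let $P$ be prime, and suppose that $\A/\theta_P$ is subdirectly irreducible and has a critical pair of finite depth. Then the finite values of $d_P$ are bounded.
\end{lemma}

\begin{proof}
Let $(c,d)\in A^2$ represent such a critical pair, and let $\ell$ be a bound on its depth. Since $(c,d)\notin\theta_P$, there is a composition $p$ of some number $h$ of basic translations with $(p(c),p(d))\in P$.

Let $q\notin\theta_P$. Translations of the quotient lift to $\A$. So $c$ and $d$ are joined in $\A$ by a chain whose links lie, up to reversal, in $\theta_P\cup q^{[\ell]}$. Applying $p$ gives a chain from $p(c)$ to $p(d)$ whose links lie, up to reversal, in $\theta_P\cup q^{[\ell+h]}$. By (P1), one of these links belongs to the symmetric relation $P$. That link is not in $\theta_P$, so $d_P(q)\leq\ell+h$.
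\end{proof}

Finally, let $M_j(q,q')$ be the existential formula stating that there are $s\in q^{[j]}$, $s'\in q'^{[j]}$ and a proper pair $r$ with $\pi^\circ_m(s,r)$ and $\pi^\circ_m(s',r)$.

\begin{lemma}\label{l:M}
We have $\Cg(q)\cap\Cg(q')\neq0$ in $\A$ if and only if $M_j(q,q')$ holds for some $j$.
\end{lemma}

\begin{proof}
The pair $r$ in $M_j(q,q')$ lies in both congruences, which gives one direction. For the other, suppose that the two congruences share a proper pair. This already happens in a finitely generated subalgebra. As $M_j$ is existential, we may assume that $\A$ is countable. By Lemma~\ref{l:exist} the shared pair lies in a prime set $P$. By (\ref{eq:finite}), both $q$ and $q'$ have descendants in $P$, and we apply (P2) to these descendants.
\end{proof}

\section{Proof of Theorem~\ref{t:main}}\label{s:proof}

Assume the hypotheses of Theorem~\ref{t:main}. We define a class $\mathcal C$ of structures $(\A,P)$ with $\A\in\V$, according to the case.
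\begin{itemize}
\item In case (a), $P$ is any prime set.
\item In case (b), $P=P_F$ for a filter $F$ that is $f$-maximal for some $f$.
\item In case (c), $P=P_F$ for a filter $F$ that is $f$-maximal for some $f$ and has a least element.
\end{itemize}
These conditions are first-order in $(\A,P)$ or in $(\A,F,f)$. Hence $\mathcal C$ is closed under ultraproducts.

For every $(\A,P)\in\mathcal C$, the quotient $\A/\theta_P$ is subdirectly irreducible. In case (a) this follows from Lemma~\ref{l:fsi}. In case (c) it follows from Lemma~\ref{l:PF}. In case (b) the quotient lies in $\V\fsi$ by Lemma~\ref{l:fsi}, so it satisfies the descending chain condition. The image of $F$ is closed under meets and so has a least element, and Lemma~\ref{l:PF} applies again.

\begin{lemma}\label{l:uniform}
There is a number $K$ such that $d_P(q)\leq K$ whenever $(\A,P)\in\mathcal C$ and $d_P(q)$ is finite.
\end{lemma}

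\begin{proof}
If $d_P(q)=j+1$, then some basic translation takes $q$ to a pair $s$ with $d_P(s)=j$. The finite values of $d_P$ therefore form an initial segment of $\omega$.

Suppose the lemma fails. Then for each $n$ there is $(\A_n,P_n)\in\mathcal C$ in which $d_{P_n}$ takes all the values $0,\dots,n$. For each fixed $j$, the statement $d_P(q)=j$ is first-order. So in a nonprincipal ultraproduct $(\A,P)$ of these structures, $d_P$ takes every finite value.

On the other hand, $(\A,P)\in\mathcal C$. Thus $\A/\theta_P\in\V\si$, and by hypothesis this algebra has a critical pair of finite depth. This contradicts Lemma~\ref{l:bounded}.
\end{proof}

\begin{lemma}\label{l:ddpc}
In every $\A\in\V$, we have $\Cg(q)\cap\Cg(q')\neq0$ if and only if $M_K(q,q')$ holds. In particular, $\V$ has DDPC.
\end{lemma}

\begin{proof}
By Lemma~\ref{l:M}, only the forward direction needs proof. Let $(e,f)$ be a proper pair in both congruences. As before, we may assume that $\A$ is finitely generated, and hence countable.

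There is a set $P$ with $(e,f)\in P$ and $(\A,P)\in\mathcal C$. In case (a) it is given by Lemma~\ref{l:exist}. In cases (b) and (c) we may assume $e\not\leq f$, and we take $P=P_F$ for an $f$-maximal filter $F$ containing $e$. In case (c), the descending chain condition in $\A$ gives $F$ a least element.

By (\ref{eq:finite}), both $d_P(q)$ and $d_P(q')$ are finite. By Lemma~\ref{l:uniform}, there are $s\in q^{[K]}\cap P$ and $s'\in q'^{[K]}\cap P$. Applying (P2) to $s$ and $s'$ yields $M_K(q,q')$.
\end{proof}

The remaining step follows the pattern of J\'onsson \cite{J79} and Willard \cite{W00}.

\begin{proof}[Proof of Theorem~\ref{t:main}]
Let $\psi$ be the sentence stating that the algebra is nontrivial and that $M_K(q,q')$ holds for all proper $q$ and $q'$. By Lemma~\ref{l:ddpc}, $\V\fsi$ is the class of models of $\psi$ in $\V$. So if $\V$ is finitely based, then $\V\fsi$ is finitely axiomatizable.

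Conversely, let the sentence $\varphi$ axiomatize $\V\fsi$, and suppose that $\V$ is not finitely based. Write the set of identities of $\V$ as the union of an increasing sequence of finite sets $\Sigma_n$. Since $\W$ is finitely based, we may assume that each $\Sigma_n$ implies $\A^\circ\in\W$. The variety defined by $\Sigma_n$ is larger than $\V$, so it contains a subdirectly irreducible algebra $\A_n\notin\V$. Let $\A$ be a nonprincipal ultraproduct of the $\A_n$. Each identity of $\V$ holds in all but finitely many $\A_n$, so $\A\in\V$.

By Lemmas~\ref{l:M} and~\ref{l:ddpc}, $\A$ satisfies
\begin{equation}\label{eq:drop}
\forall q\,\forall q'\ \bigl(M_{K+1}(q,q')\rightarrow M_K(q,q')\bigr).
\end{equation}
Hence $\A_n$ satisfies (\ref{eq:drop}) for almost all $n$, in the sense of the ultrafilter.

Fix such an $n$. We show by induction on $j\geq K$ that $M_j$ implies $M_K$ in $\A_n$. Suppose that this holds for $j$, and that $M_{j+1}(q,q')$. Then there are $s\in q^{[1]}$ and $s'\in q'^{[1]}$ with $M_j(s,s')$. The induction hypothesis gives $M_K(s,s')$. Therefore $M_{K+1}(q,q')$, and (\ref{eq:drop}) gives $M_K(q,q')$.

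Since $\A_n$ is subdirectly irreducible and $\A_n^\circ\in\W$, Lemma~\ref{l:M} shows that any two proper pairs of $\A_n$ satisfy some $M_j$. They therefore satisfy $M_K$. Thus almost all $\A_n$ satisfy $\psi$, and so does $\A$. It follows that $\A\in\V\fsi$, that is, $\A$ satisfies $\varphi$. But then almost all $\A_n$ satisfy $\varphi$ and so belong to $\V$, contrary to their choice.
\end{proof}

\end{document}
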